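\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\PGSO}{\mathrm{PGSO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\swapnumbers
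\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Theta series and the transfer of Siegel cusp forms of degree $2$}

\vspace{3ex}
\begin{minipage}{0.85\textwidth}
\small
{\sc Abstract.} Let $\pi$ be the representation of $\GSp_4(\A)$ attached to a cuspidal Siegel eigenform of full level which is not of Saito-Kurokawa type. Pitale, Saha and Schmidt proved that $\pi$ has strong, cuspidal liftings to $\GL_4(\A)$ and $\GL_5(\A)$. We give a short proof. Starting from one Fourier coefficient, four theta liftings produce an automorphic representation of $\GL_4(\A)$ with the correct component at every prime that splits in the associated quadratic field. Varying the field gives the lifting to $\GL_4$, and Kim's exterior square gives the lifting to $\GL_5$. Nothing about the $L$-functions of $\GSp_4\times\GL_2$ is needed, and no local integral is evaluated.
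\end{minipage}
\end{center}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

We first recall the transfer problem and its known solutions. We then describe the proof given here and the sources of its ideas.

\subsubsection*{Siegel cusp forms and functoriality}

A cuspidal Hecke eigenform $F$ for $\Sp_4(\Z)$ determines a cuspidal, automorphic representation $\pi=\otimes\pi_v$ of $\PGSp_4(\A)$. The dual group $\Sp_4(\C)$ has irreducible representations $\rho_4$ and $\rho_5$ of dimensions $4$ and $5$, which define the spin and standard $L$-functions of $F$. An automorphic representation of $\GL_n(\A)$, for $n=4$ or $5$, is a \emph{strong lifting} of $\pi$ if its $L$-parameter at every place $v$ is that of $\pi_v$ composed with $\rho_n$. Our purpose is to reprove the main result of Pitale, Saha and Schmidt \cite[Theorems 5.1.2 and 5.1.5]{PSS}.

\vspace{2ex}
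\noindent{\bf Theorem A:} \emph{Suppose that $F$ is not a Saito-Kurokawa lift. Then $\pi$ has strong liftings $\Pi_4$ to $\GL_4(\A)$ and $\Pi_5$ to $\GL_5(\A)$, and both are cuspidal. The functions $L(s,\Pi_4,\Lambda^2)$ and $L(s,\Pi_5,\Sym^2)$ have poles at $s=1$.}

\subsubsection*{Earlier proofs}

A representation of $\GSp_4(\A)$ with a non-zero Whittaker coefficient can be transferred to $\GL_4$ by a single theta lifting. This was found by Jacquet, Piatetski-Shapiro and Shalika; see \cite{So} and \cite{GT1}, and \cite{AS} for another method. The difficulty in Theorem A is that all Whittaker coefficients of a holomorphic form vanish.

The proof in \cite{PSS} applies the converse theorem, and so has to control $L(s,\pi\times\tau)$ for ramified cuspidal representations $\tau$ of $\GL_2(\A)$. It requires a non-vanishing theorem for fundamental Fourier coefficients, explicit zeta integrals and intertwining operators at ramified and real places, a pullback formula on $\GU(3,3)$, and a regularized Siegel-Weil formula. Cai, Friedberg and Kaplan \cite{CFK} obtain a weak lifting in much greater generality, by combining the converse theorem with the local and global theory of the generalized doubling integrals. The transfer also follows from Arthur's classification \cite{Ar,GeT}. Another route is Weissauer's construction \cite{We1} of a generic representation in the packet of $\pi$, which uses theta liftings and the topological trace formula.

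\subsubsection*{From a Fourier coefficient to a Whittaker coefficient}

We construct the lifting directly. Choose a non-zero Fourier coefficient of a form in $\pi$, indexed by an anisotropic binary quadratic space $V_0$ with discriminant field $L$. Let $V$ be the sum of $V_0$ and two hyperbolic planes. Then $\PGSO(V)\cong\PGU(2,2)$, so a cusp form on this group can be lifted either as an orthogonal or as a unitary form. Three theta liftings lead from each row of the following table to the next.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
\text{cusp form on}&\text{non-zero integral}\\\hline
\PGSp_4&\text{Fourier coefficient of index }V_0\\
\PGSO(V)\cong\PGU(2,2)\qquad&\text{period over }\SO(2,2)\\
\PGU(2,2)\cong\PGSO(V)&\text{Shalika period}\\
\PGSp_4&\text{Whittaker coefficient}
\end{array}
$$
Each step is an unfolding over a single orbit. The last form is generic, and a fourth theta lifting takes it to $\GL_4$. The resulting representation $\Pi^L$ has the desired component at every prime that splits in $L$. We never calculate what these liftings do at the other places.

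\subsubsection*{Varying the quadratic field}

The field $L$ can be chosen so that any given finite set of primes splits. By comparing $\Pi^L$ with a second representation $\Pi^{L'}$, where all bad primes of the first construction split in $L'$, we find that $\Pi^L$ may be taken to be unramified at all primes. It is then independent of $L$, and hence correct at all primes. Andrianov's functional equation identifies the real component. Cuspidality follows because $\SL_2(\Z)$ has no cusp forms of weight $2$.

\subsubsection*{Further remarks}

The closest earlier work is that of Furusawa and Morimoto \cite{FM}. The idea of reaching a generic representation through the first two dual pairs above is theirs. Their Theorem 1.1 provides a generic representation that agrees with $\pi$ at almost all places, up to twists by $\chi_L$ which may depend on the place. For the transfer of $\pi$ itself they appeal to \cite{Ar} and \cite{CFK}. Theorem \ref{generic} below is a variant of their statement. What we add is a direct proof by periods, valid at \emph{every} split prime, and the observation that this suffices for Theorem A.

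The individual period relations are also known, although we prove all that we use. Proposition \ref{nonzero} is a simpler form of a calculation in \cite{FM}. The relation in Proposition \ref{shalika} appears in work of Chen and Gan \cite{CG}. The one behind Theorem \ref{generic} is due to Morimoto \cite{Mo}; see \cite{So} for the split case and \cite{HK} for general orthogonal groups. Working orthogonally to all forms with a vanishing coefficient is a familiar device for Whittaker coefficients, as in \cite{Fu}. Patching over quadratic fields is modeled on the argument of Blasius and Ramakrishnan \cite{BR} for Galois representations. The comparison of two functional equations and the passage to $\GL_5$ by the exterior square follow \cite{PSS}, and parity arguments like the one in Sect.\ \ref{gl5} occur in \cite{CL}.

We rely on two deep theorems that are also used in \cite{PSS}: Weissauer's proof of the Ramanujan conjecture for $F$, and Kim's exterior square lifting. The latter also underlies the case $n=4$ of the orthogonality relation quoted in Sect.\ \ref{gl4}. The other results we quote are standard facts on theta correspondences and $L$-functions, and are stated where they are needed. No result of \cite{PSS} or \cite{FM} is assumed. Our method does not recover the integral representations of \cite{PSS} or the special value results that depend on them.

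\section*{Notation}
\addcontentsline{toc}{section}{Notation}

\subsubsection*{Basic objects}
\begin{enumerate}
\item Let $\A$ be the adele ring of $\Q$, and fix a non-trivial character $\psi$ of $\Q\backslash\A$. For an algebraic group $C$ over $\Q$ put $[C]=C(\Q)\backslash C(\A)$. The hyperbolic plane is denoted by $\HH$. For a quadratic field $L$, let $\chi_L$ be its quadratic character and $L^1$ its norm one torus.

\item Automorphic forms are smooth but need not be finite under a maximal compact subgroup, so the whole adelic group acts on them. A cusp form on a semisimple group is rapidly decreasing and lies in a finite sum of irreducible cuspidal representations.

\item Let $E$ be $\Q$ or a quadratic field $L$, and write $a^*={}^t\bar a$. With $J=\smat{0}{1_2}{-1_2}{0}$, let $H_E$ be the $\Q$-group of all $g\in\GL_4(E)$ such that $g^*Jg=\mu(g)J$ with $\mu(g)\in\Q^\times$. Thus $H:=H_\Q=\GSp_4$ and $H_L=\GU(2,2)$. All similitude factors are called $\mu$. Put
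$$
n(b)=\begin{bmatrix}1&b\\&1\end{bmatrix}\quad(b^*=b),\qquad
m(a,\mu)=\begin{bmatrix}a&\\&\mu\,(a^*)^{-1}\end{bmatrix}\quad(a\in\GL_2(E)).
$$
The $n(b)$ form a group $N_E$, and $N:=N_\Q$. For $T=T^*$ with entries in $E$, the Fourier coefficient of a form $\phi$ on $H_E(\A)$ is
$$
\phi_T(g)=\int_{[N_E]}\phi(n(b)g)\,\psi(\tr bT)\,db.
$$
\end{enumerate}

\subsubsection*{The representation $\pi$}

From now on $F$ and $\pi$ are as in Theorem A, and $k\geq10$ is the weight of $F$. For a prime $p$, let $\Pi_p$ be the unramified representation of $\PGL_4(\Q_p)$ whose Satake parameters are the spin parameters of $\pi_p$. It is self-dual, so its class is fixed by all algebraic automorphisms of $\PGL_4$.

By Weissauer's theorem \cite{We2}, the spin parameters have absolute value $1$ for every $p$. Hence $\Pi_p$ and $\pi_p$ are induced from unramified unitary characters of a Borel subgroup. Here we use that unitary principal series of $\GSp_4(\Q_p)$ are irreducible \cite{ST}.

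For $w\geq1$ let $D_w$ be the representation of the real Weil group induced from $z\mapsto(z/|z|)^w$. It is the parameter of the discrete series of weight $w+1$, and $\det D_w=\sgn^{w+1}$. The parameter of $\pi_\infty$, composed with $\rho_4$, is $D_{2k-3}\oplus D_1$.

\section{Theta liftings}

In this section we define the liftings and describe the isomorphism $\PGU(2,2)\cong\PGSO(V)$. We then check that the liftings preserve cuspidality and the local components at split primes.

\subsection{Definitions}

Let $X$ be a non-degenerate quadratic space ($E=\Q$) or Hermitian space ($E=L$) of even dimension $m$. For $x=(x_1,x_2)\in X^2$ let $Q(x)$ be half of the Gram matrix, normalized so that $Q(xa)=a^*Q(x)a$. Let $G_X$ be $\GSO(X)$ or $\GU(X)$, and let $G_X^1$ be $\SO(X)$ or $\U(X)$. If $E=\Q$, let $\chi_X$ be the discriminant character. If $E=L$, put $\chi_X=1$ and take both splitting characters to be trivial, which is possible in even dimensions.

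The Weil representation $\omega$ on the Schwartz space $\Sch(X(\A)^2)$ extends to the group of pairs $(g,h)\in H_E(\A)\times G_X(\A)$ with $\mu(g)=\mu(h)$; see \cite{Ro,Ha}. It satisfies
\begin{equation}\label{weil}
\begin{split}
\omega(n(b),1)\Phi(x)&=\psi(\tr bQ(x))\,\Phi(x),\\
\omega(m(a,\mu),h)\Phi(x)&=\chi_X(\det a)\,|\mu^{-1}\det a|_E^{m/2}\,\Phi(h^{-1}xa).
\end{split}
\end{equation}
Pairs of scalars $(z,z)$ act trivially. Put $\Theta(g,h;\Phi)=\sum_{x\in X^2}\omega(g,h)\Phi(x)$.

If $E=\Q$ and $\phi$ is a cusp form on $\PGSp_4(\A)$, its lifting to $\PGSO(X)(\A)$ is
$$
\theta_X(\phi,\Phi)(h)=\int_{[\Sp_4]}\Theta(ug,h;\Phi)\,\phi(ug)\,du,\qquad\mu(g)=\mu(h).
$$
In the other direction, a cusp form $f$ on $G_X(\A)$ that is invariant under the center lifts to
$$
\theta^*_X(f,\Phi)(g)=\int_{[G_X^1]}\overline{\Theta(g,uh;\Phi)}\;\beta\Big(\frac{\det uh}{\det g}\Big)f(uh)\,du,\qquad\mu(h)=\mu(g).
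$$
If $E=L$, then $\beta$ is a character of $[L^1]$, to be chosen later. If $E=\Q$, the factor involving $\beta$ is omitted. The following consequence of \eqref{weil} will be used three times:
\begin{equation}\label{coefficient}
\theta^*_X(f,\Phi)_T(g)=\int_{[G_X^1]}\;\sum_{Q(x)=T}\overline{\omega(g,uh)\Phi(x)}\;\beta\Big(\frac{\det uh}{\det g}\Big)f(uh)\,du.
\end{equation}

For the spaces we use, every $g$ admits a matching $h$, except when $X$ is quadratic with $\chi_X=\chi_L\neq1$. In that case $g$ must lie in the open subgroup $H(\A)^+$ on which $\mu$ is a norm from $\A_L^\times$. We then extend $\theta_X^*(f,\Phi)$ to $H(\Q)H(\A)^+$ by left invariance, using the Hasse norm theorem, and to $H(\A)$ by zero. For $E=\Q$ the Petersson products satisfy
\begin{equation}\label{adjoint}
\langle\theta_X(\phi,\Phi),f\rangle=c\,\langle\phi,\theta_X^*(f,\Phi)\rangle,\qquad c>0.
\end{equation}
Indeed, both sides are the integral of $\Theta\,\phi\,\bar f$ over the pairs $(g,h)$, modulo rational pairs and scalars.

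Our non-vanishing results all come from the following lemma.

\begin{lemma}\label{orbit}
Let an algebraic group $C$ act linearly on a rational vector space $Y$, and let $C_0$ be the stabilizer of $y\in Y$. Assume that $C(\A)$ and $C_0(\A)$ are unimodular. Let $\xi\neq0$ be a continuous function on $C_0(\A)\backslash C(\A)$. If
$$
\int_{C_0(\A)\backslash C(\A)}\xi(g)\,\Phi(g^{-1}y)\,dg
$$
converges absolutely for all compactly supported $\Phi\in\Sch(Y(\A))$, then it is non-zero for some such $\Phi$.
\end{lemma}
\begin{proof}
The map $g\mapsto g^{-1}y$ is continuous and injective on the quotient. By hypothesis it takes $\xi\,dg$ to a locally finite measure on $Y(\A)$. Choose a compact set over which $\xi$ has non-zero integral. By injectivity its image has non-zero measure. A non-zero Radon measure cannot annihilate all test functions.
\end{proof}

\subsection{The exceptional isomorphism}\label{iso}

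Let $V_0$ be an anisotropic binary quadratic space over $\Q$. Its form is a multiple of the norm form of a quadratic field $L=\Q(\sqrt d)$. Put
$$
V=V_0\perp V_1,\qquad V_1=\HH^2.
$$
Let $W=L^4$, with standard basis $e_1,\ldots,e_4$ and Hermitian form $\sqrt d\,x^*Jy$. Then $\GU(W)=H_L$. Put $P_1=\Q e_1+\Q e_3$, $P_2=\Q e_2+\Q e_4$ and $W_i=L\otimes P_i$, so that $W=W_1\perp W_2$.

The wedge product is a symmetric bilinear form on $\Lambda^2_LW$. The Hodge star of the Hermitian form, suitably normalized, is a conjugate-linear involution of $\Lambda_L^2W$ with fixed space
$$
\{z\,e_1\wedge e_3-\bar z\,e_2\wedge e_4\;|\;z\in L\}\;\perp\;P_1\wedge P_2.
$$
The first summand carries a multiple of the norm form, and the second is split. After scaling the form we may therefore identify this space with $V_0\perp V_1$. For $g\in\GU(W)$, the map $\Lambda^2g$ commutes with the star up to an element of $L^1$. By Hilbert's Theorem 90, a scalar multiple of $\Lambda^2g$ preserves $V$. We obtain an isomorphism of $\Q$-groups
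$$
G:=\PGU(W)\cong\PGSO(V),
$$
which over $L$ is the usual isomorphism $\PGL_4\cong\PGSO_6$.

We need to recognize two subgroups of $G$ in both descriptions. Let $M\subset G$ be the image of the group of pairs $h=(h_1,h_2)\in\GU(W_1)\times\GU(W_2)$ with $\mu(h_1)=\mu(h_2)$. Put
$$
x^0=(e_1,e_3)\in W^2,\qquad B=Q(x^0).
$$
For such a pair $h$, define $a$ by $hx^0=x^0a$, and set
$$
\delta(h)=\det h_2/\det h_1,\qquad \hat h=m(a,\mu(h)).
$$
The element $\det a=\det h_1$ has norm $\mu(h)^2$. Hence
\begin{equation}\label{det}
\mu(h)^{-1}\det a\in L^1,\qquad\det\hat h=(\det h_1)^2,\qquad\det h/\det\hat h=\delta(h).
\end{equation}
Let $\hat M\subset G$ be the image of $h\mapsto\hat h$. It is isomorphic to $\PGU(W_1)$. Since $a^*Ba=\mu(h)B$, it fixes the character $\psi(\tr bB)$ of $N_L(\A)$.

On the orthogonal side, let $V'\subset V$ be the orthogonal complement of the isotropic vectors $v_1=e_1\wedge e_2$ and $e_3\wedge e_4$. The unipotent radical of the stabilizer of $\Q v_1$ consists of elements $r(y)$, $y\in V'$, characterized by $r(y)v=v+(v,y)v_1$ for $v\in V'$.

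\begin{lemma}\label{groups}
\begin{enumerate}
\item[\rm i)] The maps $\delta$ and $h\mapsto\hat h$ give sequences
$$
1\to\SO(V_1)\to M\to L^1\to1,\qquad 1\to\U(W_2)\to M\to\hat M\to1,
$$
which are exact on rational and on adelic points.
\item[\rm ii)] In $G$ we have $N_L=\{r(y)\}$. There is an anisotropic vector $v_2\in V'$ such that the character $\psi(\tr bB)$ becomes $\psi((v_2,y))$, and $\hat M$ is the stabilizer of $v_2$ in $\SO(V')$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Both maps have algebraic sections. For the first, let $L^1$ act on an anisotropic line of $W_2$. For the second, use $W_1\cong W_2$. The second kernel is clear.

To find the first kernel, write $h_i=z_ig_i$ with a scalar $z_i$ and $g_i\in\GL(P_i)$. Then $\det h_i=\mu(h)z_i/\bar z_i$. So $\ker\delta$ is represented by the pairs $g=(g_1,g_2)$ with $\det g_1=\det g_2=\mu$. The map $\mu^{-1}\Lambda^2g$ is trivial on $V_0$ and equals $\mu^{-1}g_1\otimes g_2$ on $V_1=P_1\otimes P_2$. These maps make up $\SO(V_1)$.

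ii) The Siegel parabolic subgroup is the stabilizer of $Le_1+Le_2$, hence of $\Q v_1$. Its standard Levi subgroup also stabilizes the line through $e_3\wedge e_4$, and so has derived group $\SO(V')$. Thus $N_L=\{r(y)\}$, and the character corresponds to a unique $v_2\neq0$ in $V'$. The group $\hat M$ is connected and semisimple of dimension $3$, so it lies in $\SO(V')$, where it fixes $v_2$. The stabilizer of a non-zero vector in $\SO(V')$ is connected of dimension $3$, and it is solvable if the vector is isotropic. This proves the remaining assertions.
\end{proof}

\subsection{Cuspidality and local components}

We quote four facts. In the local ones the additive character is arbitrary, and a representation \emph{occurs} if it is a quotient of the Weil representation.

\begin{itemize}
\item[(T1)] \emph{The tower property} (\cite{Ra}, and \cite{Wu} for unitary groups). Consider the theta liftings of a cusp form on an isometry group to the members of a Witt tower. If the liftings to all members below a given one vanish for all Schwartz functions, then the liftings to that member are cuspidal.

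\item[(T2)] \emph{Supercuspidal supports} (\cite[Theorem 2.5]{Ku}). Let $X$ be a quadratic space over $\Q_p$ of even dimension $m$ and Witt index $r$, and consider the pair $(\Sp_{2n},\OO(X))$.
\begin{itemize}
\item[a)] Let $n>r$. If a constituent of the principal series of $\Sp_{2n}$ induced from $\xi_1,\ldots,\xi_n$ occurs, then some $\xi_i^{\pm1}$ equals $\chi_X|\cdot|^{m/2-n}$.
\item[b)] Let $m=2r$ and $r>n$. If a constituent of the principal series of $\OO(X)$ induced from $\xi_1,\ldots,\xi_r$ occurs, then some $\xi_i^{\pm1}$ equals $|\cdot|^{r-n-1}$.
\end{itemize}

\item[(T3)] \emph{Split orthogonal groups} (\cite[Theorem 3.2, Proposition 3.4]{GT1}, \cite[Sect.\ 8]{GT2}). The correspondence between irreducible representations of $\PGSp_4(\Q_p)$ and of $\PGSO(\HH^3)(\Q_p)=\PGL_4(\Q_p)$ is one-to-one. It takes each unramified representation to the unramified representation given by its spin parameters. If $\pi_p$ corresponds to a representation $\tau_1\otimes\tau_2$ of $\PGSO(\HH^2)(\Q_p)=\PGL_2(\Q_p)^2$, then $\Pi_p$ is induced from $\tau_1\otimes\tau_2$.

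\item[(T4)] \emph{General linear groups} (\cite[Th\'eor\`eme 1]{Mi}). Let $(h,g)\in\GL_4(\Q_p)\times\GL_n(\Q_p)$ act on Schwartz functions on $4\times n$ matrices by $\Phi(h^{-1}xg)$, normalized to be unitary. Let $\sigma\otimes\sigma'$ be an irreducible quotient. If $n=4$, then $\sigma'$ is the contragredient of $\sigma$. If $n\leq2$, then $\sigma$ is not tempered.
\end{itemize}

Fact (T1) applies to our liftings, because on each coset of the isometry group they are isometry liftings of right translates of the given form. It also covers liftings from $\SO(X)$. Such a lifting is a multiple of one from $\OO(X)$: extend the form by left invariance under $\OO(X)(\Q)$, by right invariance under a small compact open subgroup of the finite adelic group, and by zero elsewhere.

Let $L$, $V$ and $W$ be as in Sect.\ \ref{iso}. If $p$ splits in $L$, then $G(\Q_p)\cong\PGL_4(\Q_p)$ and $H(\Q_p)\subset H(\A)^+$. We say that a cusp form on $\PGSp_4(\A)$, resp.\ $G(\A)$, is \emph{of type $F$} if, for every split $p$, its translates under the group at $p$ span a direct sum of copies of $\pi_p$, resp.\ $\Pi_p$. This property is stable under right translation.

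\begin{proposition}\label{type}
\begin{enumerate}
\item[\rm i)] If $f$ is a cusp form of type $F$ on $G(\A)$, then $\theta_V^*(f,\Phi)$ and $\theta_W^*(f,\Phi)$ are cusp forms of type $F$, for all $\Phi$ and $\beta$.
\item[\rm ii)] Let $\phi$ be a cusp form of type $F$ on $\PGSp_4(\A)$. Assume that, for some prime $q$ ramified in $L$, its translates under $\Sp_4(\Q_q)$ span a sum of constituents of $\pi_q|_{\Sp_4(\Q_q)}$. Then $\theta_V(\phi,\Phi)$ is a cusp form of type $F$, for all $\Phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
A non-zero global lifting gives a non-zero local intertwining map at every prime. By (T1), cuspidality follows once the lower members of the tower are excluded at a single prime. A cuspidal lifting generates a semisimple representation, so its type can then be read off from the local correspondence.

For $\theta_V^*$ the lower members are $\Sp_0$ and $\Sp_2$. At a split prime, (T2b) would give $\Pi_p$ a non-unitary inducing character. So they are excluded, and (T3) gives the type.

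For $\theta_V$ the lower members are $V_0$ and $V_0\perp\HH$. Their Witt indices over $\Q_q$ are $0$ and $1$, and their discriminant character is ramified at $q$. Since $\pi_q$ is unramified, (T2a) excludes them. Again (T3) gives the type.

For $\theta_W^*$, let $p$ be split. Identify both unitary groups with $\GL_4(\Q_p)$ through the first factor of $L\otimes\Q_p=\Q_p\times\Q_p$; they map onto $G(\Q_p)$. The space $W(\Q_p)^2$ consists of pairs of $4\times2$ matrices. A Fourier transform in the second matrix turns the local Weil representation into
$$
\Phi(x)\longmapsto|\det g/\det h|^2\,\Phi(h^{-1}xg)
$$
on $4\times4$ matrices; formula \eqref{weil} shows that no further character appears. This representation is isomorphic to its complex conjugate. On the isometry groups, $(\beta\circ\det)\,\theta_W^*(f,\Phi)$ is the untwisted lifting of $(\beta\circ\det)f$. Since $\Pi_p\otimes\beta_p$ is tempered, (T4) excludes $\U(0)$ and $\U(1,1)$. It also shows that each local component $\sigma$ of $\theta_W^*(f,\Phi)$ at $p$ satisfies $\sigma\otimes\beta_p\cong\Pi_p\otimes\beta_p$.
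\end{proof}

\section{Construction of a generic representation}

In this section we choose the field $L$ and carry out the three liftings in the table of the introduction.

\subsection{The choice of the quadratic field}

\begin{lemma}\label{field}
Let $S$ be a finite set of primes. There exist a form $\phi$ in the space of $\pi$ and a rational symmetric matrix $T$ such that $\phi_T(1)\neq0$, and such that $L=\Q(\sqrt{-\det T})$ is a quadratic field in which all primes of $S$ split.
\end{lemma}
\begin{proof}
Choose a prime $q\notin S$ and put $S'=S\cup\{q\}$. For $p\in S$, let $\Omega_p$ be the set of symmetric matrices $T$ over $\Q_p$ with $-\det T\in\Q_p^{\times2}$. Let $\Omega_q$ be the set of those over $\Q_q$ whose determinant has odd valuation. These sets are open and non-empty. For $p\in S'$ choose a Schwartz function $\xi_p\neq0$ on $N(\Q_p)$ whose Fourier transform $\hat\xi_p(T)=\int\xi_p(b)\psi(-\tr bT)\,db$ is supported in $\Omega_p$.

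View $\pi_p$ as induced from the Siegel parabolic subgroup. The functions supported on the open cell form a sum of copies of the regular representation of $N(\Q_p)$ on its Schwartz space. Hence $\pi_p(\xi_p)\neq0$, and there is a form $\phi_0$ in $\pi$ with
$$
\phi:=\prod_{p\in S'}\pi_p(\xi_p)\,\phi_0\neq0.
$$
By weak approximation, $\phi(g)\neq0$ for some $g$ whose components at $S'$ are trivial. After translating $\phi_0$ by $g$ we have $\phi(1)\neq0$, so that $\phi_T(1)\neq0$ for some $T$. Since $\phi_T(1)=(\phi_0)_T(1)\prod_{p\in S'}\hat\xi_p(T)$, the matrix $T$ lies in $\Omega_p$ for all $p\in S'$. Thus $L$ is split at $S$ and ramified at $q$.
\end{proof}

\subsection{The first lifting}

The next proposition will be used again in Sect.\ \ref{split}, so we allow $T$ to be isotropic.

\begin{proposition}\label{nonzero}
Let $V_0$ be a non-degenerate binary quadratic space with basis $y^0=(y^0_1,y^0_2)$, and put $T=Q(y^0)$ and $X=V_0\perp\HH^2$. If $\phi$ is a cusp form on $\PGSp_4(\A)$ with $\phi_T(1)\neq0$, then $\theta_X(\phi,\Phi)\neq0$ for some $\Phi$.
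\end{proposition}
\begin{proof}
Let $R\subset\SO(X)$ be the unipotent radical of the stabilizer of an isotropic plane in $\HH^2$. Its center $Z$ is one-dimensional, and $R/Z\cong V_0^2$. Let $Y=\Q^4$ be the standard symplectic space. We use the mixed model \cite[Ch.\ 2]{MVW}, in which $\Phi$ is a function of $(w,y)\in Y(\A)^2\times V_0(\A)^2$ and $\Theta$ is still the sum over rational points. Let $\omega_0$ denote the Schr\"odinger representation, on $\Sch(V_0(\A)^2)$, of $\Sp_4(\A)$ and of the Heisenberg group of $Y\otimes V_0$. In suitable coordinates on $R$, the action is as follows.
\begin{itemize}
\item An element $g\in\Sp_4(\A)$ replaces $\Phi(w,\cdot)$ by $\omega_0(g)\Phi(g^{-1}w,\cdot)$.
\item An element $z\in Z(\A)$ multiplies $\Phi(w,\cdot)$ by $\psi(z\langle w_1,w_2\rangle)$.
\item If $\langle w_1,w_2\rangle=0$, then $r\in R(\A)$ with image $(u_1,u_2)\in V_0(\A)^2$ acts on $\Phi(w,\cdot)$ by $\omega_0(w_1\otimes u_1+w_2\otimes u_2)$. For $w=w^0:=(e_1,e_2)$ this is multiplication by $\psi((u_1,y_1)+(u_2,y_2))$.
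\end{itemize}

Put $\psi_R(r)=\psi((u_1,y_1^0)+(u_2,y_2^0))$. We integrate $\Theta(g,r;\Phi)\overline{\psi_R(r)}$ over $[R]$, treating each rational $w$ separately. Integration over $[Z]$ removes the terms with $\langle w_1,w_2\rangle\neq0$. Suppose that $c_1w_1+c_2w_2=0$ with $(c_1,c_2)\neq0$. Then the elements $(c_1u,c_2u)$, $u\in V_0(\A)$, act trivially on $\Phi(w,\cdot)$. The character $\psi_R$ is non-trivial on them, because $c_1y_1^0+c_2y_2^0\neq0$. So these terms vanish as well.

The remaining $w$ are the bases of Lagrangian planes. They form the $\Sp_4(\Q)$-orbit of $w^0$, whose stabilizer is $N$. In the term $w=w^0$ the integration selects $y=y^0$. Therefore
$$
\int_{[R]}\Theta(g,r;\Phi)\overline{\psi_R(r)}\,dr=\sum_{\gamma\in N(\Q)\backslash\Sp_4(\Q)}\omega(\gamma g,1)\Phi(w^0,y^0).
$$
Take $\Phi(w,y)=\Phi_1(w)\Phi_0(y)$ and integrate against $\phi$. Since $n(b)$ acts at $(w^0,y^0)$ by $\psi(\tr bT)$, we get
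$$
\int_{[R]}\theta_X(\phi,\Phi)(r)\overline{\psi_R(r)}\,dr
=\int_{N(\A)\backslash\Sp_4(\A)}\phi_T(g)\,(\omega_0(g)\Phi_0)(y^0)\,\Phi_1(g^{-1}w^0)\,dg.
$$
The convergence is absolute, because $\phi$ decreases rapidly and the sum of the absolute values of the terms of $\Theta$ has moderate growth. Choose $\Phi_0$ with $\Phi_0(y^0)\neq0$. By Lemma \ref{orbit}, the right side is non-zero for some $\Phi_1$.
\end{proof}

For the rest of this section fix $S$, and let $\phi$, $T$ and $L$ be as in Lemma \ref{field}. Let $V_0$ be the quadratic space with a basis $y^0$ such that $Q(y^0)=T$. We use the notation of Sect.\ \ref{iso}.

\begin{proposition}\label{period}
There is a cusp form $f$ of type $F$ on $G(\A)$ such that $\int_{[\SO(V_1)]}f(s)\,ds\neq0$.
\end{proposition}
\begin{proof}
Let $\mathcal N\subset L^2_{\rm cusp}([\PGSp_4])$ be the space of functions whose $T$-th coefficient vanishes almost everywhere on $H(\A)^+$. It is closed, since $[N]$ is compact, and it is stable under $H(\A)^+$. The orthogonal projection onto $\mathcal N^\perp$ therefore commutes with the open subgroup $H(\A)^+$. It follows that the projection of $\phi$ is a smooth cusp form, satisfies the hypotheses of Proposition \ref{type} ii), and has the same $T$-th coefficient at $1$ as $\phi$. We replace $\phi$ by this projection.

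By Propositions \ref{nonzero} and \ref{type}, we can choose $\Phi$ so that $f=\theta_V(\phi,\Phi)$ is a non-zero cusp form of type $F$, and then $\theta_V^*(f,\Phi)$ is cuspidal. By \eqref{adjoint},
$$
c\,\langle\phi,\theta_V^*(f,\Phi)\rangle=\langle f,f\rangle\neq0.
$$
Hence $\theta_V^*(f,\Phi)\notin\mathcal N$, so its $T$-th coefficient is non-zero at some $g\in H(\A)^+$.

By Witt's theorem, the $x\in V^2$ with $Q(x)=T$ form the $\SO(V)(\Q)$-orbit of $y^0$, whose stabilizer is $\SO(V_1)$. Formula \eqref{coefficient} unfolds to
$$
0\neq\int_{\SO(V_1)(\A)\backslash\SO(V)(\A)}\overline{\omega(g,uh)\Phi(y^0)}\int_{[\SO(V_1)]}f(suh)\,ds\,du.
$$
Thus some right translate of $f$ has the required property.
\end{proof}

\subsection{The second lifting}

We now regard $G$ as a unitary group. The \emph{Shalika period} of a cusp form $f'$ on $G(\A)$ is the function
$$
\mathrm{Sh}(f',g)=\int_{[\hat M]}f'_B(sg)\,ds.
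$$

\begin{proposition}\label{shalika}
There is a cusp form $f'$ of type $F$ on $G(\A)$ such that $\mathrm{Sh}(f',1)\neq0$.
\end{proposition}
\begin{proof}
Let $f$ be as in Proposition \ref{period}. By the first sequence in Lemma \ref{groups} i), the function $h\mapsto\int_{[\SO(V_1)]}f(sh)\,ds$ on $M(\A)$ descends to a non-zero continuous function on the compact group $[L^1]$. It has a non-zero Fourier coefficient. So we can choose the character $\beta$ in such a way that
$$
P(u)=\int_{[M]}\beta(\delta(h))\,f(hu)\,dh
$$
is non-zero at $u=1$. Put $f'=\theta_W^*(f,\Phi)$, with $\Phi$ of compact support. This is a cusp form of type $F$ by Proposition \ref{type}.

The $x\in W^2$ with $Q(x)=B$ form the $\U(W)(\Q)$-orbit of $x^0$, whose stabilizer is $\U(W_2)$. Let $h=(h_1,h_2)$ represent an element of $M(\A)$. From \eqref{weil}, \eqref{coefficient}, \eqref{det} and $x^0a=hx^0$ we obtain
\begin{align*}
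f'_B(\hat h)&=\int_{\U(W_2)(\Q)\backslash\U(W)(\A)}\overline{\Phi(h^{-1}u^{-1}hx^0)}\;\beta(\delta(h)\det u)\,f(uh)\,du\\
&=\int_{\U(W_2)(\A)\backslash\U(W)(\A)}\overline{\Phi(u^{-1}x^0)}\;\beta(\det u)\int_{[\U(W_2)]}\beta(\delta(sh))\,f(shu)\,ds\,du.
\end{align*}
In the second line we first integrated over $[\U(W_2)]$, and then replaced $u$ by $huh^{-1}$ in the outer integral. This substitution preserves the measure, since $h$ normalizes the reductive groups $\U(W)$ and $\U(W_2)$.

Now integrate over $\hat h\in[\hat M]$. The second sequence in Lemma \ref{groups} i) gives
$$
\mathrm{Sh}(f',1)=\int_{\U(W_2)(\A)\backslash\U(W)(\A)}\overline{\Phi(u^{-1}x^0)}\;\beta(\det u)\,P(u)\,du.
$$
The orbit $Q(x)=B$ is closed, so $\Phi(u^{-1}x^0)$ has compact support on this quotient. Moreover $f$ is bounded and $[M]$ has finite volume. Hence all integrals converge absolutely. Since $P(1)\neq0$, Lemma \ref{orbit} completes the proof.
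\end{proof}

\subsection{The third lifting}

Finally, we regard $G$ as an orthogonal group again and return to $\GSp_4$. Put $a(t)=\smat{1}{t}{0}{1}$.

\begin{theorem}\label{generic}
There is a globally generic, cuspidal, automorphic representation $\pi'$ of $\PGSp_4(\A)$ such that $\pi'_p\cong\pi_p$ for every prime $p$ that splits in $L$.
\end{theorem}
\begin{proof}
Let $f'$ be as in Proposition \ref{shalika}. Then $\phi'=\theta_V^*(f',\Phi)$ is a cusp form of type $F$. With $v_1$ and $v_2$ as in Sect.\ \ref{iso}, put $v=(v_1,v_2)\in V^2$ and $T_0=Q(v)$. Then $T_0=\smat000c$ with $c\neq0$, so
$$
\mathcal W(\phi')=\int_{\Q\backslash\A}\phi'_{T_0}(m(a(t),1))\,\psi(t)\,dt
$$
is a non-degenerate Whittaker coefficient. By \eqref{weil} and \eqref{coefficient},
$$
\mathcal W(\phi')=\int_{\Q\backslash\A}\psi(t)\int_{[\SO(V)]}\;\sum_{Q(x)=T_0}\overline{\Phi(u^{-1}x\,a(t))}\,f'(u)\,du\,dt.
$$
This converges absolutely, by the rapid decrease of $f'$. We have $x\,a(t)=(x_1,x_2+tx_1)$, so the terms with $x_1=0$ are independent of $t$ and contribute nothing. The other pairs $x$ are linearly independent, and form the $\SO(V)(\Q)$-orbit of $v$. By Lemma \ref{groups} ii), the stabilizer of $v$ is
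$$
C_0=\hat M\ltimes\{r(y)\;|\;(v_2,y)=0\}.
$$
The element $r_t=r\big(tv_2/(v_2,v_2)\big)$ commutes with $C_0$ and satisfies $r_tv=v\,a(t)$. We unfold the sum and replace $u$ by $r_tu$. The result is
$$
\mathcal W(\phi')=\int_{C_0(\A)\backslash\SO(V)(\A)}\overline{\Phi(u^{-1}v)}\int_{\Q\backslash\A}\int_{[C_0]}f'(s\,r_tu)\,\psi(t)\,ds\,dt\,du.
$$
By Lemma \ref{groups} ii), the inner double integral is $\mathrm{Sh}(f',u)$. Lemma \ref{orbit} now shows that $\mathcal W(\phi')\neq0$ for some $\Phi$. We take for $\pi'$ an irreducible summand, on which $\mathcal W$ does not vanish, of the representation generated by $\phi'$.
\end{proof}

\section{The transfer theorems}

In this section we lift $\pi'$ to $\GL_4$, remove the dependence on $L$, and deduce Theorem A. We write $L^*$ for an Euler product with a sufficiently large finite set of places omitted. We use the following facts about the point $s=1$.

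\begin{itemize}
\item[(L1)] (\cite{GJ,JS}) Let $\tau$ be a unitary cuspidal representation of $\GL_n(\A)$. Then $L^*(s,\tau\times\tilde\tau)$ has a simple pole at $s=1$. The function $L^*(s,\tau)$ is holomorphic there unless $\tau$ is the trivial character.
\item[(L2)] (\cite[Theorem 5.1]{Sh}) For such $\tau$, the meromorphic functions $L^*(s,\tau)$ and $L^*(s,\tau,\Sym^2)$ have no zero at $s=1$. Neither has $L^*(s,\pi',\rho_5)$, for any globally generic cuspidal representation $\pi'$ of $\PGSp_4(\A)$.
\end{itemize}

\subsection{Transfer at the split primes}\label{split}

Let $L$ be a quadratic field. We call an automorphic representation $\Pi^L$ of $\GL_4(\A)$ a \emph{partial lifting for $L$} if it has the following properties.
\begin{enumerate}
\item[a)] $\Pi^L_p\cong\Pi_p$ for every prime $p$ that splits in $L$.
\item[b)] Either $\Pi^L$ is cuspidal and self-dual, and $L^*(s,\Pi^L,\Lambda^2)$ has a pole at $s=1$; or $\Pi^L$ is the isobaric sum of two self-dual cuspidal representations of $\GL_2(\A)$.
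\end{enumerate}
Both properties are preserved when a cuspidal summand of $\Pi^L$ is twisted by $\chi_L$.

\begin{proposition}\label{partial}
For each finite set $S$ of primes there is a quadratic field $L$, split at all primes of $S$, for which a partial lifting exists.
\end{proposition}
\begin{proof}
Take $L$ and $\pi'$ from Lemma \ref{field} and Theorem \ref{generic}. We follow the argument of Jacquet, Piatetski-Shapiro and Shalika. The Whittaker integral contains the inner integral
$$
\int_{(\Q\backslash\A)^2}\phi'\big(n(\smat b000)\,m(a(t),1)\,g\big)\,\psi(t)\,db\,dt,
$$
which is therefore non-zero for some $\phi'$ in $\pi'$ and some $g$. Conjugation by the Weyl element of $\SL(P_2)$ fixes $n(\smat b000)$ and takes $m(a(t),1)$ to $n(\pm\smat0tt0)$. Hence some form in $\pi'$ has a non-zero Fourier coefficient at $1$ whose index $T'$ satisfies $T'_{11}=0$ and $T'_{12}\neq0$. Such a matrix defines a hyperbolic plane. By Proposition \ref{nonzero}, the lifting $\theta_{\HH^3}$ does not vanish on $\pi'$.

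The liftings of $\pi'$ to the spaces $0$ and $\HH$ vanish, by (T2a) at a split prime. If $\theta_{\HH^2}$ does not vanish on $\pi'$, then its image is cuspidal by (T1). Choose an irreducible summand $\tau_1\otimes\tau_2$ on $\PGL_2(\A)^2$. By (T3), $\tau_1\boxplus\tau_2$ is a partial lifting.

Otherwise the image of $\theta_{\HH^3}$ is cuspidal. Let $\Pi^L$ be an irreducible summand. By (T3), its Satake parameters are the spin parameters of $\pi'_p$ whenever $\pi'_p$ is unramified. Thus a) holds, and $\Pi^L$ is self-dual by strong multiplicity one. Since $\Lambda^2\rho_4=1\oplus\rho_5$, we have
$$
L^*(s,\Pi^L,\Lambda^2)=\zeta^*(s)\,L^*(s,\pi',\rho_5),
$$
which has a pole at $s=1$ by (L2).
\end{proof}

\subsection{The transfer to $\GL_4$}\label{gl4}

Let $a_p(\tau)$ be the sum of the Satake parameters of $\tau_p$. To compare partial liftings we use the orthogonality relation of Rankin-Selberg theory \cite{LWY}: if $\tau$ and $\tau'$ are self-dual cuspidal representations of $\GL_n(\A)$ and $\GL_{n'}(\A)$, with $n,n'\leq4$, then
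\begin{equation}\label{orth}
\sum_{p\leq x}\frac{a_p(\tau)\overline{a_p(\tau')}}p=
\begin{cases}\log\log x+O(1)&\text{if }\tau\cong\tau',\\O(1)&\text{otherwise.}\end{cases}
\end{equation}
The sum is over the primes at which both representations are unramified.

\begin{proposition}\label{patch}
There is a partial lifting $\Pi$ whose component at every prime $p$ is $\Pi_p$.
\end{proposition}
\begin{proof}
Let $\Pi^L$ and $\Pi^{L'}$ be any two partial liftings. For almost all $p$, property a) gives
$$
(1+\chi_L(p))\,(1+\chi_{L'}(p))\,\big(a_p(\Pi^L)-a_p(\Pi^{L'})\big)=0.
$$
By \eqref{orth}, the multiplicity of a cuspidal summand can be recovered from the numbers $a_p$. Hence the two sides of
\begin{equation}\label{compare}
\mathop{\boxplus}_{i,j\in\{0,1\}}\Pi^L\otimes\chi_L^i\chi_{L'}^j\;\cong\mathop{\boxplus}_{i,j\in\{0,1\}}\Pi^{L'}\otimes\chi_L^i\chi_{L'}^j
\end{equation}
have the same cuspidal summands, with the same multiplicities.

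We first show that each $\Pi^L$ can be made unramified at all primes. Let $S_0$ be the set of primes at which $L$ or $\Pi^L$ is ramified. By Proposition \ref{partial}, we can choose $L'$ split at $S_0$. For each cuspidal summand $\tau$ of $\Pi^L$, relation \eqref{compare} gives a summand $\tau'$ of $\Pi^{L'}$ and exponents $i,j$ such that
$$
\tau\otimes\chi_L^i\cong\tau'\otimes\chi_{L'}^j.
$$
The left side is unramified at the primes outside $S_0$. The right side is unramified at the primes in $S_0$, by property a) for $L'$. Replacing each $\tau$ by the corresponding $\tau\otimes\chi_L^i$, we get a partial lifting for $L$ that is unramified at all primes.

Now let $\Pi^L$ and $\Pi^{L'}$ be any two partial liftings that are unramified at all primes. A non-trivial quadratic character of $\Q^\times\backslash\A^\times$ is ramified at some prime, and so is its product with any summand of $\Pi^L$ or $\Pi^{L'}$. Comparing the everywhere unramified summands in \eqref{compare}, we find $\Pi^L\cong\Pi^{L'}$. Call this common representation $\Pi$. By Proposition \ref{partial}, every prime splits in one of the fields under consideration. So the component of $\Pi$ at every $p$ is $\Pi_p$.
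\end{proof}

\begin{theorem}\label{main4}
The representation $\Pi_4:=\Pi$ is a strong lifting of $\pi$. It is cuspidal, and $L(s,\Pi_4,\Lambda^2)$ has a pole at $s=1$.
\end{theorem}
\begin{proof}
We have to determine the real component $\Pi_\infty$ of $\Pi$. Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$ and
$$
\gamma(s)=\Gamma_\C(s+\tfrac12)\,\Gamma_\C(s+k-\tfrac32).
$$
Andrianov \cite{An} proved that $\gamma(s)L(s,F,{\rm spin})$ is meromorphic and is multiplied by $(-1)^k$ under $s\mapsto1-s$. The Euler product $L(s,F,{\rm spin})$ is also the finite part of $L(s,\Pi)$, and $\Pi$ is self-dual. Dividing Andrianov's equation by the functional equation of $L(s,\Pi)$ from \cite{GJ}, we get
\begin{equation}\label{gamma}
\frac{L(s,\Pi_\infty)}{L(1-s,\Pi_\infty)}=c\,\frac{\gamma(s)}{\gamma(1-s)},\qquad c\in\C^\times.
\end{equation}

The real component of a unitary cuspidal representation has a parameter that is a sum of terms $\sgn^\epsilon|\cdot|^t$ and $D_w\otimes|\cdot|^t$, where $\epsilon\in\{0,1\}$ and $|{\rm Re}(t)|<\frac12$; see \cite{JS} and \cite[Appendix]{RS}. These terms contribute the factors $\Gamma_\R(s+t+\epsilon)$ and $\Gamma_\C(s+t+\frac w2)$. So all poles of the two numerators in \eqref{gamma} lie in ${\rm Re}(s)<\frac12$, where the denominators are finite and non-zero. Therefore $L(s,\Pi_\infty)$ and $\gamma(s)$ have the same poles, with multiplicity.

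These poles lie in $\frac12+\Z$. By the bound on $t$, no character can occur in the parameter, and $t=0$ in each two-dimensional term. Thus the parameter is $D_w\oplus D_{w'}$ with $w\leq w'$. The rightmost pole gives $w=1$. After cancelling its gamma factor we find $w'=2k-3$. Hence $\Pi$ is a strong lifting.

If $\Pi=\tau_1\boxplus\tau_2$, then one $\tau_i$ has real parameter $D_1$ and is unramified at all primes. It would contain a non-zero holomorphic cusp form of weight $2$ for $\SL_2(\Z)$, and there is none. So the first alternative in b) holds. Restoring the omitted Euler factors, which have no zeros, preserves the pole.
\end{proof}

\subsection{The transfer to $\GL_5$}\label{gl5}

Kim's theorem \cite[Theorem A]{Ki} attaches to a unitary cuspidal representation of $\GL_4(\A)$ an isobaric sum of unitary cuspidal representations, of total degree $6$. Its parameter is the exterior square of the given one at every place, except possibly for supercuspidal components at $2$ and $3$. The exception does not arise for $\Pi_4$. The following result completes the proof of Theorem A.

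\begin{theorem}\label{main5}
The representation $\pi$ has a strong lifting $\Pi_5$ to $\GL_5(\A)$. It is cuspidal, and $L(s,\Pi_5,\Sym^2)$ has a pole at $s=1$.
\end{theorem}
\begin{proof}
By (L1), the product
$$
L^*(s,\Pi_4,\Lambda^2)\,L^*(s,\Pi_4,\Sym^2)=L^*(s,\Pi_4\times\Pi_4)
$$
has a simple pole at $s=1$. The first factor has a pole, and the second has no zero by (L2). So the pole of the first factor is simple, and the second factor is holomorphic at $s=1$.

Write Kim's lifting of $\Pi_4$ as $\tau_1\boxplus\cdots\boxplus\tau_r$. By (L1) and (L2), exactly one $\tau_i$ is the trivial character. Let $\Pi_5$ be the isobaric sum of the others. Since $\Lambda^2\rho_4=1\oplus\rho_5$, it is a strong lifting of $\pi$. Its real parameter is
$$
1\oplus D_{2k-2}\oplus D_{2k-4}.
$$
Each $\tau_i$ is unramified at all primes. Its central character is therefore a power of $|\cdot|$, and is trivial on $-1\in\R^\times$. Since $D_{2k-2}$ and $D_{2k-4}$ both have determinant $\sgn$, they must belong to the same $\tau_i$. Any further summand of $\Pi_5$ would be a power of $|\cdot|$ with trivial real component, that is, the trivial character. This has been excluded, so $\Pi_5$ is cuspidal.

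Finally, $\Lambda^2\rho_5=\Sym^2\rho_4$, so $L^*(s,\Pi_5,\Lambda^2)=L^*(s,\Pi_4,\Sym^2)$ is holomorphic at $s=1$. As $\Pi_5$ is self-dual, $L^*(s,\Pi_5\times\Pi_5)$ has a pole there by (L1). This pole must come from the symmetric square.
\end{proof}

\begin{thebibliography}{MVW}
\addcontentsline{toc}{section}{Bibliography}
\small

\bibitem[An]{An} A.~N. Andrianov, \emph{Euler products corresponding to Siegel modular forms of genus 2}, Russian Math. Surveys 29 (1974), no.~3, 45--116.

\bibitem[Ar]{Ar} J. Arthur, \emph{The endoscopic classification of representations}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[AS]{AS} M. Asgari and F. Shahidi, \emph{Generic transfer from GSp(4) to GL(4)}, Compos. Math. 142 (2006), 541--550.

\bibitem[BR]{BR} D. Blasius and D. Ramakrishnan, \emph{Maass forms and Galois representations}, in: Galois groups over $\Q$, MSRI Publ. 16, Springer, 1989, 33--77.

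\bibitem[CFK]{CFK} Y. Cai, S. Friedberg and E. Kaplan, \emph{Doubling constructions: Global functoriality for non-generic cuspidal representations}, arXiv:1802.02637.

\bibitem[CG]{CG} R. Chen and W.~T. Gan, \emph{Unitary Friedberg-Jacquet periods}, arXiv:2108.04064.

\bibitem[CL]{CL} G. Chenevier and J. Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.

\bibitem[Fu]{Fu} M. Furusawa, \emph{On the theta lift from $\SO_{2n+1}$ to $\widetilde{\Sp}_n$}, J. Reine Angew. Math. 466 (1995), 87--110.

\bibitem[FM]{FM} M. Furusawa and K. Morimoto, \emph{On the Gross-Prasad conjecture with its refinement for $(\SO(5),\SO(2))$ and the generalized B\"ocherer conjecture}, Compos. Math. 160 (2024); arXiv:2205.09503.

\bibitem[GT1]{GT1} W.~T. Gan and S. Takeda, \emph{The local Langlands conjecture for GSp(4)}, Ann. of Math. 173 (2011), 1841--1882.

\bibitem[GT2]{GT2} W.~T. Gan and S. Takeda, \emph{Theta correspondences for GSp(4)}, Represent. Theory 15 (2011), 670--718.

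\bibitem[GeT]{GeT} T. Gee and O. Ta\"ibi, \emph{Arthur's multiplicity formula for $\GSp_4$ and restriction to $\Sp_4$}, J. \'Ec. polytech. Math. 6 (2019), 469--535.

\bibitem[GJ]{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[HK]{HK} J. Haan and S. Kwon, \emph{Bessel periods and theta correspondence for orthogonal groups}, arXiv:2612.11392.

\bibitem[Ha]{Ha} M. Harris, \emph{$L$-functions of $2\times2$ unitary groups and factorization of periods of Hilbert modular forms}, J. Amer. Math. Soc. 6 (1993), 637--719.

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981), 499--558, 777--815.

\bibitem[Ki]{Ki} H. Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. 16 (2003), 139--183.

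\bibitem[Ku]{Ku} S. Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986), 229--255.

\bibitem[LWY]{LWY} J. Liu, Y. Wang and Y. Ye, \emph{A proof of Selberg's orthogonality for automorphic $L$-functions}, Manuscripta Math. 118 (2005), 135--149.

\bibitem[Mi]{Mi} A. M\'inguez, \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008), 717--741.

\bibitem[MVW]{MVW} C. M\oe glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[Mo]{Mo} K. Morimoto, \emph{On the theta correspondence for (GSp(4), GSO(4,2)) and Shalika periods}, Represent. Theory 18 (2014), 28--87.

\bibitem[PSS]{PSS} A. Pitale, A. Saha and R. Schmidt, \emph{Transfer of Siegel cusp forms of degree 2}, Mem. Amer. Math. Soc. 232 (2014), no.~1090; arXiv:1106.5611.

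\bibitem[Ra]{Ra} S. Rallis, \emph{On the Howe duality conjecture}, Compositio Math. 51 (1984), 333--399.

\bibitem[Ro]{Ro} B. Roberts, \emph{The theta correspondence for similitudes}, Israel J. Math. 94 (1996), 285--317.

\bibitem[RS]{RS} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. 81 (1996), 269--322.

\bibitem[ST]{ST} P. Sally and M. Tadi\'c, \emph{Induced representations and classifications for $\GSp(2,F)$ and $\Sp(2,F)$}, M\'em. Soc. Math. France 52 (1993), 75--133.

\bibitem[Sh]{Sh} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981), 297--355.

\bibitem[So]{So} D. Soudry, \emph{A uniqueness theorem for representations of GSO(6) and the strong multiplicity one theorem for generic representations of GSp(4)}, Israel J. Math. 58 (1987), 257--287.

\bibitem[We1]{We1} R. Weissauer, \emph{Existence of Whittaker models related to four dimensional symplectic Galois representations}, in: Modular forms on Schiermonnikoog, Cambridge Univ. Press, 2008, 285--310.

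\bibitem[We2]{We2} R. Weissauer, \emph{Endoscopy for GSp(4) and the cohomology of Siegel modular threefolds}, Lecture Notes in Math. 1968, Springer, 2009.

\bibitem[Wu]{Wu} C. Wu, \emph{Irreducibility of theta lifts for unitary groups}, J. Number Theory 133 (2013), 3296--3318.

\end{thebibliography}

\end{document}
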